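\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=15.2cm,top=3.5cm,bottom=3.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ddc}{dd^c}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\homega}{\widehat\omega}

\title{\bf A short proof of equidistribution for non-pluripolar products on compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a surjective holomorphic self-map of a compact K\"ahler manifold whose action on cohomology is simple. Ahn and Vu showed that the normalized pull-backs of any non-pluripolar product of the main bidegree converge to a multiple of the Green current. We give a short proof that uses no superpotentials. It rests on inequalities between currents and on Stokes' formula.
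\end{abstract}

\noindent\textbf{\textit{Keywords:}} Green current, equidistribution, non-pluripolar product, $\ddc$-closed current.

\smallskip
\noindent\textbf{\textit{Mathematics Subject Classification 2020:}} 37F80, 32U40, 32H50, 32Q15.

\section{Introduction}

Consider a surjective holomorphic self-map $f$ of a compact K\"ahler manifold $(X,\omega)$ of dimension $k\ge2$. A basic question is to decide which closed positive currents are attracted, under normalized pull-back, to a canonical invariant current. Ahn and Vu \cite{AV} answered it for non-pluripolar products, under a hypothesis on the action of $f$ on cohomology. This note gives a simpler proof of their theorem.

Write $d_s$ for the spectral radius of $f^*$ on $H^{s,s}(X,\C)$. Thus $d_0=1$, and $d_k$ is the topological degree. The action on cohomology is called \emph{simple} if there is an integer $p$ such that $d_s<d_p$ for all $s\ne p$, the number $d_p$ is a simple eigenvalue of $f^*$ on $H^{p,p}(X,\C)$, and the other eigenvalues on this space have smaller modulus. Necessarily $p\ge1$, because $d_k\ge d_0$. For such maps, Dinh, Nguy\^en and Vu \cite{DNV} constructed the Green currents
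$$T^+:=\lim_{n\to\infty}d_p^{-n}(f^n)^*\omega^p,\qquad T^-:=\lim_{n\to\infty}d_p^{-n}(f^n)_*\omega^{k-p}.$$
Below, braces denote cohomology classes.

\begin{theorem}[Ahn--Vu]\label{thm:main}
Suppose that $f$ has simple action on cohomology, with $p$ as above. Let $S=\langle R_1\wedge\cdots\wedge R_p\rangle$ be the non-pluripolar product of arbitrary closed positive $(1,1)$-currents $R_1,\dots,R_p$ on $X$. Then, in the sense of currents,
$$d_p^{-n}(f^n)^*S\longrightarrow c\,T^+,\qquad\text{where}\quad c=\frac{\{T^-\}\smile\{S\}}{\{T^-\}\smile\{\omega^p\}}.$$
\end{theorem}

Related results need other hypotheses. Ahn and Nguyen \cite{AN} treat products of finite energy on projective space, and De Th\'elin and Dinh \cite{DD} treat automorphisms. More recently, Ahn \cite{Ahn} obtained convergence for currents that are smooth near an invariant analytic set, and Luo and Vergamini \cite{LV} for all closed positive currents when the multiplicities of $f$ are small. The only proof of Theorem \ref{thm:main} that we know of is the original one.

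That proof cuts $S$ into two non-closed pieces, one of which is negligible. For the other, it shows that the limit values of the pull-backs are closed, locates their cohomology classes, and computes their masses against $T^-$ \cite[Proposition 6.4]{AV}. It relies throughout on superpotentials and on the study of both Green currents in \cite{DNV}. We make two changes.

First, we use the cut-off only to get an upper bound: every limit value of $d_p^{-n}(f^n)^*S$ is at most a fixed multiple of $T^+$. These limit values are automatically closed and of class $c\{T^+\}$. So the analysis of the main non-closed piece disappears, and $T^-$ enters only through its class.

Second, we replace superpotentials by ordinary potentials $U$ with $-\Theta\le U\le\Theta$, where $\Theta$ is $\ddc$-closed. Pull-back preserves these inequalities and the mass of $\Theta$ is cohomological, so the decay of such potentials is immediate.

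Several ideas are borrowed. The cut-off and the use of backward invariance of the limit set come from \cite{AV}, where the latter is traced to \cite{DNV}. Proposition \ref{prop:dom} is a version of the domination principle \cite[Theorem 1.1]{DNV}, proved here with the same kernel. Lemma \ref{lem:green} follows the usual construction of Green currents \cite{DS05,DNV}, and Lemma \ref{lem:mass} plays the role of \cite[Lemma 6.5]{AV}. None of these statements is assumed. Besides standard Hodge and pluripotential theory, we quote only the existence of the objects in Theorem \ref{thm:main}, the basic properties of pull-backs and of non-pluripolar products, and a classical form on the blow-up of the diagonal.

\section{Pull-backs and tame potentials}

All currents are real, and positive means strongly positive. The mass of a positive $(s,s)$-current $Q$ is $\|Q\|:=\langle Q,\omega^{k-s}\rangle$. We write $|U|\le Q$ for $-Q\le U\le Q$. By the $\ddc$-lemma and Poincar\'e duality, a $\ddc$-closed $(s,s)$-current has a class in $H^{s,s}(X,\R)$. The letter $C$ denotes constants that may change from line to line.

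On cohomology $f_*f^*=d_k\,\mathrm{id}$. Hence $f^*$ is bijective and $f^*f_*=d_k\,\mathrm{id}$ as well. In particular $\{\omega\}$ is a pull-back class, so the fibers of $f$ are finite and the following result applies. A current is called \emph{dsh} if it is a difference of positive currents $Q$ for which $\ddc Q$ is a difference of closed positive currents.

\begin{proposition}[{\cite[Theorems 1.1 and 3.4, Corollary 1.2]{DS07}}]\label{prop:pull}
The pull-back $f^*$ extends from smooth forms to a linear operator on dsh currents which preserves positivity and commutes with $\ddc$. It acts continuously on the cone of closed positive currents, and $\{f^*\Theta\}=f^*\{\Theta\}$ if $\Theta$ is positive and $\ddc$-closed.
\end{proposition}

Locally, $f^*Q$ is the limit of the pull-backs of the regularizations of $Q$ by convolution. So, as for smooth forms, $(f^n)^*=(f^*)^n$ and
\begin{equation}\label{eq:degree}
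\langle f^*Q,f^*\varphi\rangle=d_k\langle Q,\varphi\rangle\qquad\text{for every smooth form }\varphi.
\end{equation}

\begin{definition}
A current $U$ is \emph{tame} if $|U|\le\Theta$ for some $\ddc$-closed current $\Theta$. A closed current $T$ \emph{has a tame potential} if $T=\alpha+\ddc U$ with $\alpha$ a smooth closed form and $U$ tame.
\end{definition}

Sums of tame currents are tame. Forms with bounded coefficients are tame, being dominated by some $C\omega^s$.

We recall the standard kernel for $\ddc$; see \cite[Section 2.1]{DS10}. Let $\Pi:Y\to X\times X$ be the blow-up of the diagonal $\Delta$, with exceptional divisor $E$, and fix a K\"ahler form $\homega$ on $Y$. The two projections $\Pi_1,\Pi_2:Y\to X$ are submersions, and so are their restrictions to $E$. Choose a quasi-psh function $v\le-1$ on $Y$ such that $\ddc v=[E]-\gamma$ with $\gamma$ smooth. By K\"unneth's formula, $[\Delta]$ is cohomologous to a finite sum $\alpha_\Delta=\sum\phi_i(x)\wedge\psi_i(y)$, where $\phi_i,\psi_i$ are smooth closed forms. By Gillet and Soul\'e \cite[1.3.6]{GS}, there is a smooth closed $(k-1,k-1)$-form $\eta$ on $Y$ such that $[E]\wedge\eta$ is cohomologous to $\Pi^*\alpha_\Delta$ and $\Pi_*([E]\wedge\eta)=[\Delta]$. The $\ddc$-lemma then gives a smooth form $\kappa$ such that
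$$K:=v\eta+\kappa\qquad\text{satisfies}\qquad \ddc K=[E]\wedge\eta-\Pi^*\alpha_\Delta.$$

If $\xi$ is a combination of $1$, $v$ and $[E]$ with smooth forms as coefficients, put
$$\xi\star Q:=(\Pi_1)_*(\xi\wedge\Pi_2^*Q).$$
This is defined for every current $Q$ on $X$ and is continuous in $Q$. Indeed, there are local coordinates $(y,t)$ on $Y$ in which $\Pi_2=y$, $E=\{t_1=0\}$ and $v-\log|t_1|$ is smooth, so the singular factors involve separate variables. The following rules are immediate.
\begin{itemize}
\item If $|\xi|\le\xi'$ and $|Q|\le Q'$, then $|\xi\star Q|\le\xi'\star Q'$.
\item $\ddc(\xi\star Q)$ equals $(\ddc\xi)\star Q$ if $Q$ is closed, and $\xi\star\ddc Q$ if $\xi$ is closed.
\end{itemize}
Moreover $([E]\wedge\eta)\star Q=Q$ and $(\Pi^*\alpha_\Delta)\star Q=\sum\pm\langle Q,\psi_i\rangle\phi_i$, first for smooth $Q$ and then by continuity. Therefore
\begin{equation}\label{eq:kernel}
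\ddc(K\star D)=D\qquad\text{for every exact current }D.
\end{equation}

\begin{proposition}\label{prop:dom}
Let $T$ be a closed positive $(p,p)$-current with a tame potential. There is a $\ddc$-closed current $\Theta$ such that every exact current $D$ with $|D|\le T$ can be written as $D=\ddc U$ with $|U|\le\Theta$.
\end{proposition}

\begin{proof}
Put $G:=-v\,\homega^{k-1}$. Then $|K|\le CG$, so $U:=K\star D$ satisfies $|U|\le C\,G\star T$. By \eqref{eq:kernel}, it suffices to show that the positive current $G\star T$ is tame.

Write $T=\alpha+\ddc U_0$ with $|U_0|\le\Theta_0$ and $\ddc\Theta_0=0$, and set
$$U_1:=G\star\alpha+(\ddc G)\star U_0.$$
The first term has bounded coefficients, since $v$ is uniformly bounded in $L^1$ on the fibers of $\Pi_1$. For the second, $\ddc G$ is dominated by the closed current $\Xi:=([E]+C\homega)\wedge\homega^{k-1}$, so $(\ddc G)\star U_0$ is dominated by the $\ddc$-closed current $\Xi\star\Theta_0$. Hence $|U_1|\le\Theta_1$ for some $\ddc$-closed $\Theta_1$. Now
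$$\ddc U_1=(\ddc G)\star(\alpha+\ddc U_0)=\ddc(G\star T).$$
So $G\star T-U_1+\Theta_1$ is $\ddc$-closed, and it is at least $G\star T$.
\end{proof}

\section{Simple action on cohomology}

From now on $f$ is as in Theorem \ref{thm:main}. Put $L:=d_p^{-1}f^*$, and let $\Lambda:=d_p^{-1}f_*$ be its adjoint on cohomology. The mass of a positive $\ddc$-closed current is determined by its class and controls the norm of that class. Since $d_{p\pm1}<d_p$, there is therefore $0<\delta<1$ such that
\begin{equation}\label{eq:decay}
\|L^n\Theta\|\le C\delta^n\|\Theta\|
\end{equation}
for all positive $\ddc$-closed currents $\Theta$ of bidegree $(p-1,p-1)$ or $(p+1,p+1)$.

On $H^{p,p}(X,\R)$, the operators $L^n$ converge to a projection $P$ of rank one. We have $P\{\omega^p\}=\{T^+\}$. This class is nonzero: every smooth closed $(p,p)$-form is dominated by a multiple of $\omega^p$, so $T^+=0$ would force $P=0$. Thus $Pa=c(a)\{T^+\}$ for some linear form $c$, and
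$$c(a)\|T^+\|=\lim_{n\to\infty}a\smile\Lambda^n\{\omega^{k-p}\}=a\smile\{T^-\}.$$
Since $c(\{\omega^p\})=1$, we get for all $a\in H^{p,p}(X,\R)$
\begin{equation}\label{eq:class}
L^na\longrightarrow\frac{\{T^-\}\smile a}{\{T^-\}\smile\{\omega^p\}}\,\{T^+\}.
\end{equation}
Note also that $LT^+=T^+$, by continuity of $L$.

We write $h(a)$ for the harmonic form in a class $a$. Recall that the powers of $\omega$ are harmonic.

\section{Equidistribution for currents with tame potentials}

\begin{lemma}\label{lem:tame}
Let $D$ be a difference of closed positive $(p,p)$-currents. Assume that $D=\ddc U$ with $|U|\le\Theta$ and $\ddc\Theta=0$. Then, for every smooth test form $\varphi$,
$$|\langle L^nD,\varphi\rangle|\le C\delta^n\|\Theta\|\,\|\varphi\|_{C^2},$$
where $C$ depends only on $(X,\omega)$ and $f$.
\end{lemma}

\begin{proof}
The current $U=(U+\Theta)-\Theta$ is dsh. By Proposition \ref{prop:pull}, we have $|L^nU|\le L^n\Theta$ and $\langle L^nD,\varphi\rangle=\langle L^nU,\ddc\varphi\rangle$. Apply \eqref{eq:decay}.
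\end{proof}

\begin{lemma}\label{lem:green}
The current $T^+$ has a tame potential.
\end{lemma}

\begin{proof}
For $a\in H^{p,p}(X,\R)$, write $Lh(a)=h(La)+\ddc V(a)$ with $V(a)$ smooth and linear in $a$. Put $a_n:=L^n\{\omega^p\}$. By induction,
$$L^n\omega^p=h(a_n)+\ddc U_n,\qquad U_n:=\sum_{j=0}^{n-1}L^jV(a_{n-1-j}).$$
The classes $a_n$ are bounded, so $|U_n|\le\Theta:=C\sum_{j\ge0}L^j\omega^{p-1}$. By \eqref{eq:decay}, this series converges to a closed positive current. Any limit value $U$ of $(U_n)$ satisfies $|U|\le\Theta$ and $T^+=h(\{T^+\})+\ddc U$.
\end{proof}

\section{Non-pluripolar products}\label{sec:np}

We use the following facts from \cite[Propositions 1.4 and 1.6, Theorem 1.8]{BEGZ}. On a compact K\"ahler manifold, the non-pluripolar product of closed positive $(1,1)$-currents is a closed positive current. It is additive and positively homogeneous in each factor, hence increasing in each factor. If $u$ is $\omega$-psh and
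$$u_m:=\max\{u,-m\},\qquad\omega_m:=\omega+\ddc u_m,$$
then $\langle(\omega+\ddc u)^p\rangle$ has no mass on $\{u=-\infty\}$ and agrees on $\{u>-m\}$ with the Bedford--Taylor product $\omega_m^p$.

One function $u$ is enough for our purpose. Write $R_j=\theta_j+\ddc w_j$ with $\theta_j$ smooth and $w_j\le0$, and choose $M>0$ with $\theta_j\le M\omega$ for all $j$. Then $u:=(pM)^{-1}\sum_jw_j$ is a nonpositive $\omega$-psh function and $R_j\le pM(\omega+\ddc u)$. Hence
\begin{equation}\label{eq:reduce}
\langle R_1\wedge\cdots\wedge R_p\rangle\le(pM)^p\,\langle(\omega+\ddc u)^p\rangle.
\end{equation}

\section{Equidistribution for non-pluripolar products}

The error caused by truncating $u$ is controlled by the following estimate.

\begin{lemma}\label{lem:mass}
Let $Q$ be a positive $(p,p)$-current with $\ddc Q=\Omega^+-\Omega^-$, where $\Omega^\pm$ are closed and positive. Then
$$\|L^nQ\|\le C\big(\|Q\|+\|\Omega^+\|+\|\Omega^-\|\big),$$
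with $C$ independent of $n$, $Q$ and $\Omega^\pm$.
\end{lemma}

\begin{proof}
The classes $b_j:=\Lambda^j\{\omega^{k-p}\}$ are bounded, so the forms $\beta_j:=h(b_j)$ are uniformly bounded. Since $f^*f_*=d_k\,\mathrm{id}$ on cohomology, the smooth form $\beta_j-(d_p/d_k)f^*\beta_{j+1}$ is exact. It depends linearly on $b_j$, so
$$\beta_j=(d_p/d_k)f^*\beta_{j+1}+\ddc V_j$$
with uniformly bounded smooth forms $V_j$. (If $p=k$, the last term is absent.) By \eqref{eq:degree},
$$\langle L^{i+1}Q,\beta_j\rangle=\langle L^iQ,\beta_{j+1}\rangle+\langle L^{i+1}\ddc Q,V_j\rangle.$$
Starting from $\beta_0=\omega^{k-p}$ and applying this $n$ times, we obtain
$$\|L^nQ\|=\langle Q,\beta_n\rangle+\sum_{j=0}^{n-1}\langle L^{n-j}(\Omega^+-\Omega^-),V_j\rangle.$$
The first term is at most $C\|Q\|$. By \eqref{eq:decay}, the term of index $j$ in the sum is at most $C\delta^{n-j}(\|\Omega^+\|+\|\Omega^-\|)$.
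\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:reduce}, after dividing $S$ by a constant we may assume that $S\le\langle(\omega+\ddc u)^p\rangle$ with $u\le0$. By \eqref{eq:class}, the currents $L^nS$ have bounded mass, and each of their limit values is closed, positive and of class $c\{T^+\}$. Let $\mathcal F$ be the set of these limit values. We have to show that $cT^+$ is its only element.

\smallskip
\noindent\emph{Step 1: every $S'\in\mathcal F$ satisfies $S'\le T^+$.}
Let $u_m$ and $\omega_m$ be as in Section \ref{sec:np}, and put $Q_m:=-m^{-1}u_mS\ge0$. We have $S\le\omega_m^p$ on $\{u>-m\}$, and $S=Q_m$ on $\{u\le-m\}$. Thus
\begin{equation}\label{eq:upper}
S\le\omega_m^p+Q_m.
\end{equation}
The identity
$$\omega_m^p-\omega^p=\ddc\Big(u_m\sum_{i=0}^{p-1}\omega_m^i\wedge\omega^{p-1-i}\Big)$$
exhibits a tame potential, because $u_m$ is bounded and the sum is closed and positive. By Lemma \ref{lem:tame}, $L^n\omega_m^p\to T^+$ for each fixed $m$.

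Next, $\ddc Q_m=m^{-1}(\omega\wedge S-\omega_m\wedge S)$. The currents $\omega\wedge S$ and $\omega_m\wedge S$ are closed, positive and cohomologous, so both have mass $\|S\|$ (they vanish if $p=k$). Lemma \ref{lem:mass} gives
$$\sup_n\|L^nQ_m\|\le C\big(\|Q_m\|+2\|S\|/m\big).$$
The right-hand side tends to $0$ as $m\to\infty$ by dominated convergence, since $S$ has no mass on $\{u=-\infty\}$. Now apply $L^n$ to \eqref{eq:upper}, let $n\to\infty$ along a subsequence defining $S'$, and then let $m\to\infty$. This gives $S'\le T^+$.

\smallskip
\noindent\emph{Step 2: every $S'\in\mathcal F$ equals $cT^+$.}
If $L^{n_i}S\to S'$, then by continuity $L$ maps any limit value of $L^{n_i-1}S$ to $S'$. Hence, for every $n$, there is $S_n\in\mathcal F$ with $S'=L^nS_n$. The current $D_n:=S_n-cT^+$ is exact. By Step 1 we have $0\le S_n\le T^+$, and comparing masses gives $0\le c\le1$. So $|D_n|\le T^+$.

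By Lemma \ref{lem:green} and Proposition \ref{prop:dom}, $D_n=\ddc U_n$ with $|U_n|\le\Theta$, where $\Theta$ is $\ddc$-closed and does not depend on $n$. Since $LT^+=T^+$, Lemma \ref{lem:tame} yields
$$|\langle S'-cT^+,\varphi\rangle|=|\langle L^nD_n,\varphi\rangle|\le C\delta^n\|\Theta\|\,\|\varphi\|_{C^2}$$
for every test form $\varphi$ and every $n$. Letting $n\to\infty$, we get $S'=cT^+$.
\end{proof}

\begin{remark}
The proof applies without change to any closed positive $(p,p)$-current bounded above by a non-pluripolar product. Lemma \ref{lem:mass} uses that $f$ is a map, through \eqref{eq:degree}, and we make no claim about correspondences.
\end{remark}

\end{document}
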